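\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathsf{K}}
\newcommand{\Lc}{\mathsf{L}}
\newcommand{\Hc}{\mathsf{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\spn}{span}

\title{Cup Product Persistence by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cup products detect features of a filtration that its ordinary barcode misses, and the persistent $k$-cup modules record such features in further barcodes. Dey and Rathod proved that for a filtered $d$-dimensional complex with $n$ simplices, these barcodes can be computed for all $k\in\{2,\dots,d\}$ in $O(dn^4)$ time. In this work, we give a short, self-contained proof of their theorem. For each $k$, one matrix is reduced once, and every bar is read from the pivot and the label of a column. The proof uses no precomputed barcode, no rank function, and no case analysis of births and deaths. The bounds of Dey and Rathod for persistent cup-length, partition modules and relative cup modules follow as corollaries.
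\end{abstract}

\section{Introduction}

Topological data analysis usually summarizes a filtration by its persistence barcode, which a matrix reduction computes one degree at a time~\cite{ELZ,ZC}. The cup product links different degrees, and it separates spaces that have the same Betti numbers. To use it in persistence, Contessoto, M\'emoli, Stefanou and Zhou introduced the \emph{persistent cup-length} and the \emph{persistent $k$-cup modules}~\cite{CMSZ,MSZ}. The $k$-cup module is the part of persistent cohomology spanned by products of $k$ classes of positive degree. Its barcode can be obtained from representative cocycles by linear algebra~\cite[Proposition~4.17]{MSZ}, but a complex with $n$ simplices may offer about $n^k$ such products.

Dey and Rathod~\cite{DR} showed that for a $d$-dimensional complex, $O(dn^4)$ time suffices for all $k$ together. Their algorithm first computes a persistent cohomology basis. It then walks backwards through the filtration, restricting the stored cocycles at every index, testing new products at every birth, and reducing a matrix again at every death. Their proof locates the possible birth and death indices, shows that at most one bar dies at an index, and identifies the pairing through the rank function, by induction over the birth indices. A second algorithm, which maintains three matrices, treats $k>2$.

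We show that the walk can be omitted. Label each product with an index up to which its factors are cocycles. Write the products to the right of the coboundary matrix, larger labels first, and reduce the matrix once, taking the \emph{earliest} simplex of a column as its pivot. Then
\begin{center}
\emph{a product column with pivot $p$ and label $t\ge p$ gives the bar $[p,t]$.}
\end{center}
The reason is that restricting to a complex of the filtration deletes the bottom rows of the matrix. With this choice of pivot, a reduced matrix stays reduced when bottom rows are deleted. So one reduction provides compatible bases at all indices, and this is an interval decomposition.

\begin{example}
To keep the numbers small, we use a $\Delta$-complex and coefficients in $\mathbb{Z}_2$. Start with a vertex $\sigma_1$ and loops $\sigma_2,\sigma_3,\sigma_4$. Add triangles $\sigma_5,\sigma_6,\sigma_7$ whose edges $(01,12,02)$ are $(\sigma_2,\sigma_3,\sigma_4)$, $(\sigma_3,\sigma_2,\sigma_4)$ and $(\sigma_2,\sigma_2,\sigma_2)$, respectively. The first six cells form a torus, and the seventh kills one of its loops. Let $e_i$ be the cochain dual to $\sigma_i$. The nonzero columns of the reduced coboundary matrix are $e_5+e_6+e_7$ and $e_7$. The cochains $e_2+e_3$ and $e_3+e_4$ are cocycles up to indices $6$ and $7$, so their product $e_5$ has label $6$. It reduces to $e_6+e_7$, with pivot $6$. This gives the bar $[6,6]$ of the $2$-cup module, whereas the ordinary bar in degree two is $[6,7]$.
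\end{example}

Several ingredients come from earlier work. From~\cite{DR} we keep the recursion on $k$ with at most $n$ generators per level, and the placement of products after the coboundary matrix in order of birth. Lupo, Medina-Mardones and Tauzin~\cite{LMT} likewise reduce cocycles against coboundaries to obtain Steenrod barcodes. Reading bars from pivots is the principle of the standard algorithm~\cite{ELZ,ZC,CEM}, and our choice of pivot is the usual one for coboundary matrices~\cite{dSMV}. Images of maps induced by inclusions are computed in~\cite{CEHM,BS}, and general morphisms are treated through presentations or barcode bases in~\cite{SV,TC,DRS}. The closest rule to ours is that of Torras-Casas~\cite{TC}, who writes a morphism in barcode bases and pairs the birth of each reduced column with the death of its pivot. Our observation is that for submodules of persistent cohomology, such a rule holds directly in the basis of simplices. There it has a proof of a few lines, and no barcode basis or presentation has to be built first.

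Section~\ref{sec:reduce} proves the rule, and Section~\ref{sec:cup} deduces the $O(dn^4)$ bound (Theorem~\ref{thm:main}). None of the results discussed above is used in these proofs. Sections~\ref{sec:length}, \ref{sec:partition} and~\ref{sec:relative} derive the other running time bounds of~\cite{DR}.

\section{Background and preliminaries}

Let $\K$ be a simplicial complex of dimension $d\ge1$ with $n$ simplices, and write $[n]=\{1,\dots,n\}$. Coefficients lie in a field $\F$ whose operations have unit cost. The setting of~\cite{DR} is $\F=\mathbb{Z}_2$. See~\cite{Hatcher} for the basic properties of cohomology.

\subsection{Persistent cohomology}

We consider a filtration $\K_\bullet:\emptyset=\K_0\subset\K_1\subset\dots\subset\K_n=\K$ with $\K_a=\{\sigma_1,\dots,\sigma_a\}$. Restriction of cochains gives the graded persistence module
\[
\Hc^*(\K_\bullet):\quad \Hc^*(\K_n)\to\Hc^*(\K_{n-1})\to\dots\to\Hc^*(\K_0)=0 .
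\]
A \emph{submodule} $M$ consists of graded subspaces $M_a\subseteq\Hc^*(\K_a)$ such that $M_a$ maps into $M_{a-1}$. The \emph{interval module} on $[p,t]$ is $\F$ at the indices $p,\dots,t$, with identity maps between them, and zero elsewhere. The \emph{barcode} of $M$ is the multiset of intervals, each with its degree, in a decomposition of $M$ as a direct sum of interval modules. It does not depend on the decomposition~\cite{ZC}. Our bar $[p,t]$ is written $(p-1,t]$ in~\cite{DR}.

Adding one simplex at a time is no loss of generality. Any filtration of $\K$ can be refined to this form, and one recovers its barcodes by intersecting each bar with the original set of indices.

A cochain of $\K$ is a column vector $x\in\F^n$ whose $i$-th entry is $x(\sigma_i)$. It is \emph{homogeneous} if it is supported on simplices of a single dimension. Its restriction $x|_a$ to $\K_a$ consists of its first $a$ entries. Let $\D$ be the $n\times n$ coboundary matrix of $\K$. Restriction is surjective on cochains and commutes with the coboundary. Hence
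\begin{equation}\label{eq:cob}
\text{the columns of $\D$, restricted to $\K_a$, span the coboundaries of $\K_a$.}
\end{equation}

\subsection{Simplicial cup product}

Order the vertices of $\K$. For cochains $x,y$ of degrees $q,r$ and a simplex with vertices $v_0<\dots<v_{q+r}$, the cup product is given by
\begin{equation}\label{eq:cup}
(x\smile y)(v_0,\dots,v_{q+r})=x(v_0,\dots,v_q)\,y(v_q,\dots,v_{q+r}).
\end{equation}
It is bilinear, commutes with restriction, takes pairs of cocycles to cocycles, and induces the product on cohomology.

For submodules $M$ and $N$, let $M\cdot N$ be the submodule with
\[
(M\cdot N)_a=\spn\{\alpha\smile\beta\mid \alpha\in M_a,\ \beta\in N_a\}.
\]
The \emph{persistent $k$-cup modules} are
\[
V^1=\bigoplus_{q\ge1}\Hc^q(\K_\bullet),\qquad V^k=V^{k-1}\cdot V^1\quad(k\ge2).
\]
Equivalently, $V^k$ is the image of the $k$-fold cup product on $(V^1)^{\otimes k}$. It vanishes for $k>d$. Factors of degree zero are excluded, as in~\cite{MSZ} and in the algorithms of~\cite{DR}, since the unit would make every class a product.

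\subsection{Generators}

\begin{definition}[Labeled cocycles]
A \emph{labeled cocycle} is a pair $(x,t)$, where $x$ is a homogeneous cochain of $\K$, $t\in[n]$, and $x|_t$ is a cocycle of $\K_t$. A list $G$ of labeled cocycles \emph{generates} the submodule $\gen{G}$ given by
\[
\gen{G}_a=\spn\{\,[x|_a]\mid (x,t)\in G,\ t\ge a\,\}.
\]
\end{definition}

The entries of $x$ after position $t$ are arbitrary. For two lists $G$ and $G'$, form the list of labeled cocycles
\[
G\smile G'=\{\,(x\smile y,\ \min(t,u))\mid (x,t)\in G,\ (y,u)\in G'\,\}.
\]
Since $\min(t,u)\ge a$ exactly when $t\ge a$ and $u\ge a$, bilinearity gives
\begin{equation}\label{eq:prod}
\gen{G\smile G'}=\gen{G}\cdot\gen{G'}.
\end{equation}

\section{Algorithm: barcode of a generated submodule}\label{sec:reduce}

By~\eqref{eq:prod}, generators of a product are easy to write down, but there are many of them. The following algorithm shortens any list to one generator per bar. The \emph{pivot} $\piv(x)$ of a nonzero column $x$ is the position of its \emph{first} nonzero entry. We set $\piv(0)=\infty$.

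\medskip
\noindent{\bf Algorithm} {\sc Reduce}$(G)$
\begin{itemize}
\item Step 1. Sort $G$ as $(x_1,t_1),\dots,(x_m,t_m)$ with $t_1\ge\dots\ge t_m$, and form the matrix $[\,\D\mid x_1\ \cdots\ x_m\,]$.
\item Step 2. Process all columns from left to right. While the current column is nonzero and has the same pivot as an earlier column, subtract the multiple of that column which cancels the pivot entry.
\item Step 3. Let $z_j$ be the column now in the place of $x_j$. Return the pairs $(z_j,t_j)$ with $\piv(z_j)\le t_j$.
\end{itemize}

\subsection{Correctness of Algorithm {\sc Reduce}}

\begin{theorem}\label{thm:reduce}
The output $R$ of {\sc Reduce}$(G)$ is a list of at most $n$ labeled cocycles with $\gen{R}=\gen{G}$. The barcode of $\gen{G}$ consists of one bar $[\piv(z),t]$, in degree $\deg z$, for each $(z,t)\in R$.
\end{theorem}

\begin{proof}
Nonzero homogeneous columns with the same pivot have the same degree, so all columns stay homogeneous. After Step~2 the nonzero columns have distinct pivots, so $|R|\le n$.

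Fix $a\in[n]$. The columns of $\D$ and the columns with label at least $a$ form an initial block of the matrix. Restrict this block to $\K_a$. Before Step~2, its $\D$-part spans the space $B$ of coboundaries of $\K_a$, by~\eqref{eq:cob}. The whole block spans a space $W$ of cocycles with $W/B=\gen{G}_a$. Step~2 preserves the span of every initial block, so both statements still hold afterwards. In particular, taking $a=t_j$ shows that $(z_j,t_j)$ is a labeled cocycle.

After Step~2, the columns with pivot greater than $a$ restrict to zero. The others restrict to vectors with distinct pivots, which are linearly independent. So the nonzero columns of the restricted block form a basis of $W$, and those in its $\D$-part form a basis of $B$. The remaining ones give a basis of $W/B$. That is,
\[
\text{the classes $[z|_a]$ with $(z,t)\in R$ and $\piv(z)\le a\le t$ form a basis of $\gen{G}_a$.}
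\]
This holds for every $a$, so $\gen{R}=\gen{G}$. The structure map sends the basis element $[z|_a]$ to $[z|_{a-1}]$, which is again a basis element if $a>\piv(z)$ and is zero if $a=\piv(z)$. Thus each $(z,t)\in R$ spans an interval module on $[\piv(z),t]$, and $\gen{G}$ is the direct sum of these modules.
\end{proof}

\paragraph*{Time complexity of {\sc Reduce}.}
The labels lie in $[n]$, so Step~1 is a bucket sort. In Step~2, an array records which processed column has each pivot. A subtraction costs $O(n)$ and strictly increases the pivot of the current column, so each column costs $O(n^2)$. The total is $O((n+m)n^2)$.

\section{Algorithm: barcodes of all cup modules}\label{sec:cup}

It remains to generate $V^1$ and to multiply. For $V^1$ we can afford the most naive list, namely a basis of cocycles for every complex of the filtration.

\medskip
\noindent{\bf Algorithm} {\sc CupBarcodes}$(\K_\bullet)$
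\begin{itemize}
\item Step 1. For each $t\in[n]$ and $q\in[d]$, compute a basis of the $q$-cocycles of $\K_t$. Extend its members by zero to $\K$ and give them the label $t$. Let $Z$ be the list of all these pairs, and set $G_1:=\text{\sc Reduce}(Z)$.
\item Step 2. For $k:=2$ to $d$, set $G_k:=\text{\sc Reduce}(G_{k-1}\smile G_1)$.
\item Step 3. For each $k$, report the bar $[\piv(z),t]$ in degree $\deg z$ for every $(z,t)\in G_k$.
\end{itemize}

\subsection{Correctness and complexity of {\sc CupBarcodes}}

\begin{theorem}[Dey and Rathod~\cite{DR}]\label{thm:main}
For a filtration of a $d$-dimensional complex with $n$ simplices, the barcodes of the persistent $k$-cup modules for all $k\in\{2,\dots,d\}$ can be computed deterministically in $O(dn^4)$ total time, with the degree and a representative cocycle of every bar.
\end{theorem}

\begin{proof}
Run {\sc CupBarcodes}. By construction $\gen{Z}=V^1$. If $\gen{G_{k-1}}=V^{k-1}$ and $\gen{G_1}=V^1$, then $G_{k-1}\smile G_1$ generates $V^k$ by~\eqref{eq:prod}. So Theorem~\ref{thm:reduce} shows, by induction on $k$, that $G_k$ has at most $n$ members, generates $V^k$, and gives its barcode.

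For the running time, first tabulate the positions of the facets of every simplex and of the faces that occur in~\eqref{eq:cup}. There are $O(dn)$ of them, so direct search takes $O(d^2n^2)$ time, where $d<n$. This provides $\D$, and each cup product then costs $O(n)$. Step~1 computes $dn$ kernels by Gaussian elimination, at $O(n^3)$ each. Each of the $d$ calls to {\sc Reduce} receives at most $n^2$ labeled cocycles, which are written down in $O(n^3)$ time and reduced in $O(n^4)$ time.
\end{proof}

This completes the proof of the main theorem. The rest of the paper records consequences.

\begin{remark}
Since the matrix of each call is known in advance, fast linear algebra applies. Suppose that $n\times n$ matrices over $\F$ can be multiplied in $O(n^\omega)$ operations, where $2<\omega\le3$. For an $n\times m$ matrix of rank $r\geq1$, one can compute in $O(nmr^{\omega-2})$ operations a PLUQ decomposition and the set of columns that are not in the span of earlier columns~\cite{DPS}. All other columns become zero in {\sc Reduce} and are never used, so they can be deleted beforehand. Each call then costs $O(n^{\omega+1})$. The same decomposition gives each kernel in Step~1 in $O(n^\omega)$ operations. The bound in Theorem~\ref{thm:main} thus improves to $O(dn^{\omega+1})$.
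\end{remark}

\subsection{Persistent cup-length}\label{sec:length}

For $a\le b$, the \emph{persistent cup-length} of $[a,b]$ is the largest $k$ such that the image of $\Hc^*(\K_b)\to\Hc^*(\K_a)$ contains $k$ classes of positive degree with nonzero product. It is $0$ if there is no such $k$. Its relation to cup modules is known~\cite[Proposition~4.15]{MSZ}, and we include the argument.

\begin{corollary}
The persistent cup-length of all intervals can be computed in $O(dn^4)$ time.
\end{corollary}

\begin{proof}
Restriction is a homomorphism of graded rings. So the $k$-fold products in question span the image of $V^k_b\to V^k_a$, which is nonzero exactly when a bar of $V^k$ contains $[a,b]$. Comparing all intervals with the at most $dn$ bars of $V^1,\dots,V^d$ takes $O(dn^3)$ further time.
\end{proof}

\section{Partition modules}\label{sec:partition}

Dey and Rathod refine the cup modules by prescribing the degrees of the factors. For a partition $\lambda=(s_1\le\dots\le s_\ell)$ of an integer $q\le d$ into positive parts, their \emph{partition module} is
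\[
V^\lambda=\Hc^{s_1}(\K_\bullet)\cdot\ldots\cdot\Hc^{s_\ell}(\K_\bullet).
\]

\begin{corollary}
The barcodes of all partition modules can be computed in $O(d^{1/4}e^{c\sqrt d}\,n^4)$ time, where $c=\pi\sqrt{2/3}$.
\end{corollary}

\begin{proof}
The members of $G_1$ of degree $s$ form a list $G_{(s)}$ that generates $\Hc^s(\K_\bullet)$. In order of increasing $\ell\ge2$, set
\[
G_{(s_1,\dots,s_\ell)}:=\text{\sc Reduce}\bigl(G_{(s_1,\dots,s_{\ell-1})}\smile G_{(s_\ell)}\bigr).
\]
By~\eqref{eq:prod} and Theorem~\ref{thm:reduce}, this gives the barcode of each $V^\lambda$ in $O(n^4)$ time. The number $\mathcal P(q)$ of partitions of $q$ is nondecreasing, and $\mathcal P(q)<e^{c\sqrt q}/q^{3/4}$ for $q\ge1$ by~\cite{Pribitkin}. So there are at most $d\,\mathcal P(d)<d^{1/4}e^{c\sqrt d}$ calls. The $O(dn^4)$ cost of $G_1$ is within the same bound.
\end{proof}

\section{Relative cup modules}\label{sec:relative}

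The \emph{relative $k$-cup modules} are defined like $V^k$, with $\Hc^q(\K,\K_\bullet)$ in place of $\Hc^q(\K_\bullet)$. They need no separate algorithm, because the cone construction familiar from extended persistence~\cite{CEH} turns them into absolute cup modules of another filtration.

\begin{corollary}
The barcodes of the relative $k$-cup modules for all $k\in\{2,\dots,d\}$ can be computed in $O(dn^4)$ time.
\end{corollary}

\begin{proof}
Let $v$ be a new vertex, let $v*\K_a$ be the cone over $\K_a$ (just $v$ if $a=0$), and put $\Lc_a=\K\cup(v*\K_a)$. Inclusions induce maps
\[
\Hc^q(\Lc_a)\longleftarrow\Hc^q(\Lc_a,\,v*\K_a)\longrightarrow\Hc^q(\K,\K_a)
\]
that preserve products and commute with the structure maps. The left map is an isomorphism for $q\ge1$ because the cone is contractible. The right map is an isomorphism already on cochains, since $\Lc_a\setminus(v*\K_a)=\K\setminus\K_a$. Now apply Theorem~\ref{thm:main} to the filtration $\Lc_\bullet$, which has $2n+1$ simplices and dimension $d+1$.
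\end{proof}

\section{Conclusion}

The efficient computation of cup modules rests on two facts. Products of generators generate the product of two submodules, and one column reduction turns any list of generators into an interval decomposition with at most $n$ summands. The second fact does not involve the cup product. It applies to any submodule of persistent cohomology for which labeled generators can be written down, such as the image of a Steenrod square.

\end{document}
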